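# A necessary and sufficient condition for an invariant measure of Heisenberg diffusions with coordinatewise drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mannucci, Marchi and Tchou proved that the Heisenberg sub-Laplacian with a coordinatewise inward drift has a unique invariant probability measure if the drift is strong enough. We replace their condition by an explicit integral test, in every Heisenberg group. The test is necessary and sufficient whenever the vertical drift has a nondecreasing profile, including in the critical cases. In particular we find the exact constants and exponents for power-law drifts. The sufficient condition extends to drifts that are not coordinatewise. All drifts are only assumed continuous.

## 1. Introduction and results

Let $d=2n$ and write $y=(x,z)\in\mathbb R^d\times\mathbb R$. Put $(Jx)_{2k-1}=2x_{2k}$, $(Jx)_{2k}=-2x_{2k-1}$ and $E_i=\partial_i+(Jx)_i\partial_z$. These fields are left invariant for the Heisenberg product $(x,z)(x',z')=(x+x',z+z'+Jx\cdot x')$. Set
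$$\Delta_H=\sum_iE_i^2=\Delta_x+2Jx\cdot\nabla_x\partial_z+4|x|^2\partial_z^2,\qquad 
\mathcal G=\Delta_H+\sum_{i=1}^d b_i\partial_i+b_0\partial_z .$$
The operator $\mathcal G$ generates the diffusion $Y=(X,Z)$ given by
$$dX^i=b_i\,dt+\sqrt2\,dW^i,\qquad dZ=b_0\,dt+dM,\qquad M_t=\sqrt2\int_0^tJX\cdot dW. \tag{1}$$
"Invariant measure" always means invariant probability measure for $Y$. Our main hypothesis is the following.

**(S)** The functions $b_i=b_i(x_i)$, $1\le i\le d$, and $b_0=b_0(z)$ are continuous, and $s\,b_i(s)\le0$ for $|s|\ge R$ and $0\le i\le d$.

### Previous results

For $n=1$, Mannucci, Marchi and Tchou [MMT, Theorem 2.1] assume (S) and
$$s\,b_i(s)\le-C_i|s|^{\alpha}\qquad(|s|\ge R,\ i=0,1,2).$$
They obtain a unique invariant measure if $\alpha>0$, or if $\alpha=0$ and the $C_i$ are sufficiently large. For $\alpha=0$, the proof in the arXiv version requires at least
$$C_1,C_2>15,\qquad C_0>1+10R^2+\tfrac13R^3\Big(\max_{[-R,R]}|b_1|+\max_{[-R,R]}|b_2|\Big).$$
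Bardi and Goffi [BG, Section 8] give further sufficient conditions, using Lyapunov functions built from homogeneous norms. Wang [Wa] gives sufficient integrability conditions for perturbations of degenerate diffusions satisfying a logarithmic Sobolev inequality. I know of no earlier necessary and sufficient condition for the drifts of [MMT].

Sharp classifications are known for related Markov chains with asymptotically zero drift: on the half-line [DKW], on a half-strip of finite width [GW], and with heavy-tailed increments [GMPW]. They suggest the two mechanisms found below, but they do not apply to (1). Here $Z$ is not Markov, and its variance is driven by an unbounded process that need not have any stationary moments.

### New results

Under (S), each $X^i$ is an autonomous recurrent diffusion with invariant density proportional to $\exp\int_0^sb_i$. So $Y$ has no invariant measure unless the following holds.

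**(P)** For $1\le i\le d$, the function $\exp\int_0^sb_i$ is integrable on $\mathbb R$.

Under (P), let $p_i$ be the normalized density and $\mu_i=p_i(s)\,ds$. Put
$$D=4\sum_{i=1}^d\int s^2\,d\mu_i\in(0,\infty].$$
A *profile* is a continuous nondecreasing function $\ell:[0,\infty)\to(0,\infty)$. Define
$$\Theta(\ell)=\lim_{N\to\infty}\sum_{i=1}^d\int\frac{4s^2}{\ell(N\vee s^2)}\,d\mu_i,\qquad 
I(\ell)=\sum_{i=1}^d\int\frac{s^2}{\ell(s^2)}\,d\mu_i .$$
If $\ell$ is bounded, then $\Theta(\ell)=D/\ell(\infty)$. If $\ell$ is unbounded, then $\Theta(\ell)$ is $0$ or $\infty$ according as $I(\ell)$ is finite or infinite.

**Theorem 1.** *Assume (S) and (P), and let $\ell$ be a profile.*

*(a) If $-zb_0(z)\ge\ell(|z|)$ for large $|z|$ and $\Theta(\ell)<1$, there is a unique invariant measure.*

*(b) If $-zb_0(z)\le\ell(|z|)$ for large $|z|$ and $\Theta(\ell)\ge1$, there is no invariant measure.*

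*In particular, if $-zb_0(z)=\ell(|z|)$ for large $|z|$, an invariant measure exists if and only if $\Theta(\ell)<1$.*

**Corollary 2.** *Assume (S) and $s\,b_i(s)\le-C_i|s|^{\alpha_i}$ for large $|s|$, where $C_i>0$ and $\alpha_i\ge0$ for $0\le i\le d$. Let $\kappa=\min\{C_i:1\le i\le d,\ \alpha_i=0\}$, with $\min\emptyset=\infty$. There is a unique invariant measure if either*

1. *$\kappa>1$ and $\alpha_0>\max\{0,(3-\kappa)/2\}$, or*
2. *$\kappa>3$, $\alpha_0=0$ and $C_0>D$.*

*If $s\,b_i(s)=-C_i|s|^{\alpha_i}$ for large $|s|$ and all $i$, there is no invariant measure in any other case.*

*Proof.* We have $p_i(s)=O(|s|^{-C_i})$ if $\alpha_i=0$, with a matching lower bound in the case of equality. If $\alpha_i>0$, then $p_i$ decays faster than every power. Use the necessity of (P), and Theorem 1 with $\ell(t)=C_0(1\vee t)^{\alpha_0}$. ∎

This contains the theorem of [MMT] and determines its unspecified constants. For example, if $n=1$ and $b_i(s)=-C_is/(1+s^2)$ with $C_i>0$, an invariant measure exists if and only if
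$$C_1>3,\qquad C_2>3,\qquad C_0>\frac4{C_1-3}+\frac4{C_2-3}.$$

The next theorem settles the case where $-zb_0(z)$ decreases to the critical value $D$.

**Theorem 3.** *Assume (S) and $\limsup_{|s|\to\infty}s\,b_i(s)<-3$ for $1\le i\le d$. Suppose that $-zb_0(z)=\ell(|z|)$ for large $|z|$, with $\ell$ nonincreasing. Then an invariant measure exists if and only if*
$$\int_0^\infty\exp\Big(\frac1D\int_0^zb_0(t)\,dt\Big)dz<\infty. \tag{2}$$

Finally, existence does not need the coordinatewise structure.

**Theorem 4.** *Let $b$ be continuous on $\mathbb R^{d+1}$. Suppose that $\operatorname{sgn}(x_i)b_i(y)\le\beta_i(|x_i|)$ whenever $x_i\neq0$, where $\beta_i\in C[0,\infty)$ is eventually nonpositive and $\exp\int_0^{|s|}\beta_i$ is integrable. Define $\Theta$ using these densities, normalized. Suppose that $zb_0(y)$ is bounded above, and that $-zb_0(y)\ge\ell(|z|)$ for $|z|\ge R$, where $\ell$ is a profile with $\Theta(\ell)<1$. Then there is a unique invariant measure.*

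Theorem 1(b) combines two obstructions. If $\ell(\infty)\le D<\infty$, the drift cannot compensate the averaged vertical variance (Section 4). If $I(\ell)=\infty$, rare horizontal excursions of height $r$ displace $Z$ by about $r^2$, and $Z$ then returns too slowly (Section 5).

We use Khasminskii's Lyapunov method [Kh] and Poisson-equation correctors from averaging theory (see [PV]). The idea that long excursions act as jumps is familiar from critical kinetic equations [FT].

Throughout, $c$ and $C$ denote positive constants that may change, and $R$ is enlarged when necessary. We write $\Gamma(f)=\sum_i(E_if)^2$, so that $\mathcal G\,G(f)=G'(f)\mathcal Gf+G''(f)\Gamma(f)$.

## 2. Preliminaries

### 2.1. Uniqueness for continuous drifts

**Proposition 5.** *Let $b$ be continuous on $\mathbb R^{d+1}$, with $\sum_i x_ib_i+zb_0\le C(1+|y|^2)$. Then (1) has a nonexplosive weak solution, unique in law. It is strong Markov and its semigroup $P_t$ preserves $C_b$. There is at most one invariant measure, and such a measure has full support.*

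*Proof.* Weak solutions exist by continuity of the coefficients, and they do not explode because $\mathcal G|y|^2\le C(1+|y|^2)$. For uniqueness we adapt the perturbation argument of [SV, Chapter 7].

*Uniqueness in law.* Write $\mathcal G=\Delta_H+\sum b_iE_i+g\,\partial_z$, with $g$ continuous. Fix $y_0$, and let $\mathcal G_0=\Delta_H+g(y_0)\partial_z$. Fix $q\in(n+1,\infty)$. We use the classical estimates [FS, Fo], valid for Schwartz functions:
$$\|\partial_zu\|_q\le C\|\mathcal G_0u\|_q,\quad 
\|e^{t\Delta_H}f\|_\infty\le Ct^{-(n+1)/q}\|f\|_q,\quad 
\|E_ie^{t\Delta_H}f\|_q\le Ct^{-1/2}\|f\|_q .$$
The first applies because $\mathcal G_0$ is a Folland–Stein operator whose parameter is purely imaginary, hence admissible.

The resolvent of $\mathcal G_0$ is
$$R_\lambda f(x,z)=\int_0^\infty e^{-\lambda t}(e^{t\Delta_H}f)(x,z+g(y_0)t)\,dt.$$
It preserves the Schwartz class and is bounded from $L^q$ to $C_b$. Since $\|\mathcal G_0R_\lambda f\|_q\le2\|f\|_q$, it satisfies
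$$\|\partial_zR_\lambda f\|_q\le C\|f\|_q,\qquad\|E_iR_\lambda f\|_q\le C\lambda^{-1/2}\|f\|_q .$$

Cut off $b_i$ and $g-g(y_0)$ to obtain an operator $\tilde{\mathcal G}$ that equals $\mathcal G$ on a ball $O$ about $y_0$, with $\tilde b_i$ bounded and $|\tilde g-g(y_0)|\le\varepsilon$. Let $\mathcal B=(\tilde{\mathcal G}-\mathcal G_0)R_\lambda$. For small $\varepsilon$ and all large $\lambda$,
$$|\mathcal Bf|\le\mathcal Mf:=\varepsilon|\partial_zR_\lambda f|+\sum_i\|\tilde b_i\|_\infty|E_iR_\lambda f|,\qquad\|\mathcal Mf\|_q\le\tfrac12\|f\|_q.$$
For any $\tilde{\mathcal G}$-diffusion $\tilde Y$ started at $y$, put $\nu(f)=\mathbb E\int_0^\infty e^{-\lambda t}f(\tilde Y_t)dt$. For Schwartz $f$, Itô's formula gives $\nu(f)=R_\lambda f(y)+\nu(\mathcal Bf)$. Hence
$$|\nu(f)|\le C_\lambda\|f\|_q+\nu(\mathcal Mf).$$
Since $\mathcal M$ commutes with left translations, the same inequality holds for every left mollification of $\nu$. Such a mollification lies in $L^{q'}$, so its $L^{q'}$ norm is at most $2C_\lambda$. Thus $\nu\in L^{q'}$, and
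$$\nu(f)=R_\lambda(1-\mathcal B)^{-1}f(y)\qquad(f\in L^q). \tag{3}$$
This determines the one-dimensional distributions from every starting point. So the martingale problem for $\tilde{\mathcal G}$ is well posed, and by localization [EK, Sections 4.4 and 4.6] so is that for $\mathcal G$. The strong Markov property follows. By tightness and continuity of the coefficients, $y\mapsto\mathbb P_y$ is weakly continuous.

*Invariant functions are continuous.* Let $u$ be bounded and Borel, with $P_tu=u$ for all $t$. If $\tau$ is the exit time from $O$, then
$$|u(y)-\lambda\nu(u1_O)|\le2\|u\|_\infty\mathbb E_ye^{-\lambda\tau}.$$
As $\lambda\to\infty$, the right side tends to zero uniformly near $y_0$. Since (3) is continuous in $y$, so is $u$.

*Full support.* Let $m$ be invariant, with support $\Sigma$. Suppose that the closed ball of centre $a$ and radius $\rho$ meets $\Sigma$ only at a boundary point $y_0$. Put $\varphi=\rho^2-|y-a|^2$ and $f=(\varphi+\delta)_+^3\in C_c^2$. Then
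$$\mathcal Gf=3(\varphi+\delta)_+\big[(\varphi+\delta)\mathcal G\varphi+2\Gamma(\varphi)\big].$$
If $\Gamma(\varphi)(y_0)>0$, then $\int\mathcal Gf\,dm>0$ for small $\delta>0$, contradicting invariance. So every $E_i$ is orthogonal to all exterior normals of $\Sigma$. By Bony's theorem [Bo, Théorème 2.1], the flows of the $E_i$ preserve $\Sigma$. These flows generate the group, so $\Sigma=\mathbb R^{d+1}$.

*Uniqueness of $m$.* If uniqueness fails, there are ergodic invariant measures $m_1,m_2$ and $f\in C_b$ with $m_1(f)\ne m_2(f)$. The invariant function
$$u(y)=\mathbb P_y\Big(\frac1T\int_0^Tf(Y_t)dt\to m_1(f)\Big)$$
equals $1$ $m_1$-a.e. and $0$ $m_2$-a.e. This contradicts continuity and full support. ∎

### 2.2. Criteria for existence and nonexistence

Let $\tau_K$ be the hitting time of a closed set $K$, and put $\sigma_k=\tau_K\wedge k\wedge\inf\{t:|Y_t|\ge k\}$.

**Lemma 6.** *In the setting of Proposition 5, the following hold.*

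*(i) If $0\le V\in C^2$ and $\limsup_{|y|\to\infty}\mathcal GV<0$, an invariant measure exists.*

*(ii) If $K$ has nonempty interior and $\mathbb E_y\tau_K=\infty$ on a nonempty open set $O$, there is no invariant measure.*

*(iii) Let $f\in C^2$ be unbounded above, with $\mathcal Gf\ge0$ outside a closed ball $K$. Suppose that*
$$\mathbb E_y[f^+(Y_{\sigma_k});\,\sigma_k<\tau_K]\to0\quad\text{whenever }\mathbb E_y\tau_K<\infty. \tag{4}$$
*Then there is no invariant measure.*

*Proof.* (i) We have $\mathcal GV\le-c+C1_K$ for a compact set $K$. By Itô's formula, the averages $T^{-1}\int_0^TP_t(y,\cdot)dt$ have a nonzero vague limit point $\nu$. For $0\le f\in C_c$, continuity of $P_tf$ gives $\nu(P_tf)\le\nu(f)$. Since $\nu P_t$ and $\nu$ have the same finite mass, they are equal. Normalize $\nu$.

(ii) Suppose that $m$ is invariant. Fix $t>0$ and let $N=\min\{k\ge1:Y_{kt}\in K\}$. Kac's lemma gives $\mathbb E_m[N;Y_0\in K]\le1$. By the Markov property, $\mathbb E_m[\mathbb E_{Y_t}\tau_K;Y_0\in K]\le t$. Hence $\mathbb P_m(Y_0\in K,Y_t\in O)=0$ for all $t>0$. The measure $m$ is unique, hence ergodic, so averaging in $t$ gives $m(K)m(O)=0$. This contradicts full support.

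(iii) By Itô's formula and (4), $\mathbb E_y\tau_K<\infty$ implies $f(y)\le\max_Kf^+$. Apply (ii) to $O=\{f>\max_Kf^+\}$. ∎

### 2.3. Correctors

From now on assume (S) and (P). Let $S_i(s)=\int_0^sdt/p_i(t)$ be the scale function of $X^i$. The process $S_i(X^i)$ solves a driftless equation with a $C^1$ coefficient, so $X^i$ is a function of $W^i$.

The density $p_i$ is nonincreasing in $|s|$ on each component of $\{|s|\ge R\}$. Therefore $p_i(t)\le Cp_i(s)$ whenever $s$ lies between $0$ and $t$, and
$$c|s|\le|S_i(s)|\le\frac{C|s|}{p_i(s)},\qquad|S_i(\lambda s)|\ge c\lambda|S_i(s)|\quad(\lambda\ge1). \tag{5}$$
Since $b_0$ points inward outside $[-R,R]$, we also have
$$\sup_{s\le t}|Z_s|\le(|Z_0|\vee R)+2\sup_{s\le t}|M_s|. \tag{6}$$

On functions of $x_i$, the operator $\mathcal G$ acts as $A_if=(p_if')'/p_i$. For continuous $\theta\in L^1(\mu_i)$, define
$$\Phi_i[\theta](s)=\int_0^s\frac1{p_i(t)}\int_t^\infty(\theta-\mu_i(\theta))\,d\mu_i\,dt.$$
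Then $A_i\Phi_i[\theta]=\mu_i(\theta)-\theta$ and $|\Phi_i[\theta]|\le C_\theta|S_i|$. If $\theta\ge\mu_i(\theta)$ for large $|s|$, then $s\,\Phi_i[\theta]'(s)\ge0$ there, so $\Phi_i[\theta]$ is bounded below.

When $D<\infty$, let $\phi_i\ge0$ be $\Phi_i[4s^2]$ plus a constant. Put $\phi=\sum_i\phi_i(x_i)$ and $V_0=z^2+2\phi$. Then
$$\mathcal G\phi=D-4|x|^2,\qquad\mathcal GV_0=2(D+zb_0). \tag{7}$$

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put $\chi_L(s)=\chi(|s|/L)$. For $\theta\ge0$ as above, define $\Psi_i[\theta]\ge0$ by
$$\Psi_i[\theta](0)=0,\qquad\Psi_i[\theta]'(s)=\operatorname{sgn}(s)\frac{\chi_1(s)}{p_i(s)}\int_{\{u:\,u/s\ge1\}}\theta\,d\mu_i.$$
Differentiating gives, with $C$ independent of $\theta$,
$$A_i\Psi_i[\theta]\le C\mu_i(\theta)-\chi_1\theta. \tag{8}$$
Given continuous $0\le\theta_i\in L^1(\mu_i)$ and $L\ge2$, their *tail corrector* is $\psi_L=\sum_i\Psi_i[\chi_L\theta_i](x_i)\ge0$. It satisfies
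$$\mathcal G\psi_L\le\varepsilon_L-\sum_i\theta_i(x_i)1_{\{|x_i|\ge L\}}, \tag{9}$$
where $\varepsilon_L\to0$ and $\psi_L\to0$ pointwise as $L\to\infty$.

## 3. Existence: Theorems 1(a) and 4

Uniqueness follows from Proposition 5. For existence we apply Lemma 6(i). The condition $\Theta(\ell)<1$ leaves two cases.

*Case 1: $D<\ell(\infty)<\infty$.* By (7), $\mathcal GV_0\le-2c$ for large $|z|$, and $\mathcal GV_0\le C$ everywhere. Take the tail corrector of the constants $\theta_i=C+2c$, with $\varepsilon_L\le c$. Then $\mathcal G(V_0+\psi_L)\le-c$ outside a compact set.

*Case 2: $\ell(\infty)=\infty$ and $I(\ell)<\infty$.* Put
$$U=1+\frac{z^2}4+\sum_ix_i^4,\qquad G(1)=0,\qquad G'(u)=\int_1^2\frac{dv}{\ell(\sqrt{uv})}.$$
The function $G$ is $C^2$ and concave, and $1/\ell(\sqrt{2u})\le G'(u)\le1/\ell(\sqrt u)$. Also
$$\mathcal GU\le C+14|x|^2-\tfrac12\ell(|z|)1_{\{|z|\ge R\}}.$$
Take the tail corrector of $\theta_i=1+14s^2/\ell(s^2)$. Since $G'(U)\le1/\ell(x_i^2)$ for each $i$, concavity and (9) give
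$$\mathcal G(G(U)+\psi_L)\le\varepsilon_L+(C+14dL^2)G'(U)-\sum_i1_{\{|x_i|\ge L\}}-\tfrac12G'(U)\ell(|z|)1_{\{|z|\ge R\}}.$$
Here $G'(U)\to0$ as $|y|\to\infty$. If all $|x_i|<L$ and $|z|$ is large, then $\sqrt{2U}\le|z|$, so $G'(U)\ell(|z|)\ge1$. The upper limit of the right side at infinity is therefore at most $\varepsilon_L-\frac12$, which is negative for large $L$. This proves Theorem 1(a).

For Theorem 4, build the correctors from the even densities $p_i\propto\exp\int_0^{|s|}\beta_i$. Each function $h=\Psi_i[\theta]$ satisfies $sh'(s)\ge0$. So does $h=\phi_i$, by symmetry and because $s^2$ increases with $|s|$. These functions are $C^2$, since $h'(0)=0$. The hypothesis on $b_i$ then gives $\mathcal Gh\le A_ih$. Hence (9) holds, and (7) holds with "$\le$". The bound on $\mathcal GU$ is unchanged, so both cases above apply. ∎

## 4. Nonexistence when $\ell(\infty)\le D<\infty$

The condition $\Theta(\ell)\ge1$ means that either $\ell(\infty)\le D<\infty$ or $I(\ell)=\infty$. In the first case, (7) gives $\mathcal GV_0\ge0$ for $|z|\ge R$. The following lemma lets us handle the noncompact slab $|z|\le R$.

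**Lemma 7.** *Suppose that $D<\infty$ and $0<\gamma<1$. Let $\theta_i\ge1$ be continuous and $\mu_i$-integrable, with $\theta_i(s)\to\infty$ as $|s|\to\infty$. Put $\theta(x)=\sum_i\theta_i(x_i)$. Choose $c_i>0$ so that $\vartheta_i=c_i\theta_i-(1-\gamma)(s^2\wedge1)$ has $\mu_i$-mean zero. Let*
$$U=V_0+\sum_i\Phi_i[\vartheta_i](x_i)+C,$$
*with $C$ so large that $U\ge1$. Then, outside a compact set,*
$$\mathcal GU^\gamma\le\gamma U^{\gamma-1}\big[2(D+zb_0)-c\,\theta(x)\big].$$

*Proof.* By (7),
$$\mathcal GU^\gamma=\gamma U^{\gamma-1}\Big[2(D+zb_0)-\sum_i\vartheta_i(x_i)-(1-\gamma)\frac{\Gamma(U)}U\Big].$$
For large $|x|$ we have $\sum\vartheta_i\ge c\theta$. For $x$ in a bounded set, $\Gamma(U)/U\to16|x|^2$ uniformly as $|z|\to\infty$. In that case
$$\sum_i\vartheta_i+(1-\gamma)\Gamma(U)/U\ge\sum_i c_i\theta_i-o(1)\ge c\theta.\qquad∎$$

Now assume $-zb_0(z)\le D<\infty$ for $|z|\ge R$. Since $D<\infty$ and $p_i$ has monotone tails, $p_i(s)=O(|s|^{-3})$. By (5), $|S_i|^{1/3}p_i=O(|s|^{-5/3})$. We may thus apply Lemma 7 with $\theta_i=1+|S_i|^{1/3}$ and $\gamma=3/4$. For this choice, $U\le z^2+C\theta^3$.

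Let $f=V_0-U^{3/4}$. Then $f(0,z)\to\infty$, and outside a compact set
$$\mathcal Gf\ge2(D+zb_0)\big(1-\tfrac34U^{-1/4}\big)+cU^{-1/4}\theta.$$
For $|z|\ge R$, both terms are nonnegative. For $|z|\le R$, the first is bounded and the second is at least $c\theta^{1/4}$, which tends to infinity with $|x|$. So $\mathcal Gf\ge0$ outside a closed ball $K$.

It remains to check (4). Note that $f^+\le z^2+2\phi$, and suppose $\mathbb E_y\tau_K<\infty$. By (7) and $\phi\ge0$,
$$\mathbb E_y\langle M\rangle_{\tau_K}=8\,\mathbb E_y\int_0^{\tau_K}|X_t|^2dt\le2\phi(x)+2D\,\mathbb E_y\tau_K<\infty.$$
By Doob's inequality and (6), $\sup_{t\le\tau_K}Z_t^2$ is integrable. This handles the term $z^2$.

Let $\psi_L$ be the tail corrector of the functions $4s^2$. Comparing derivatives for $|s|\ge L$ gives $\phi\le C_L+\psi_L$. By (9),
$$\limsup_{k\to\infty}\mathbb E_y[\phi(X_{\sigma_k});\sigma_k<\tau_K]\le\psi_L(x)+\varepsilon_L\mathbb E_y\tau_K.$$
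The right side tends to zero as $L\to\infty$. By Lemma 6(iii), there is no invariant measure. ∎

## 5. Nonexistence when $I(\ell)=\infty$

In this section $0\le-zb_0(z)\le\ell(|z|)$ for $|z|\ge R$. Put
$$H(r)=1+\sum_i\int_{-2r}^{2r}s^2\,d\mu_i.$$
By dominated convergence, $H(r)=o(r^2)$.

### 5.1. Slow return

**Lemma 8.** *(i) For fixed $y$ and $T$, we have $r^{-1}\sup_{t\le Tr^2}|X_t|\to0$ in $\mathbb P_y$-probability as $r\to\infty$.*

*(ii) Given $0<a\le1\le\Lambda$, there are $\eta,c>0$ such that the following holds for large $r$. If $|x_0|\le\eta r$ and $ar^2\le|z_0|\le\Lambda r^2$, then the exit time $\sigma$ from $\{|x|_\infty<r,\ |z-z_0|<ar^2/2\}$ satisfies*
$$\mathbb E_{(x_0,z_0)}\sigma\ge\frac{c\,r^4}{H(r)+\ell(2\Lambda r^2)}.$$

*Proof.* For $r\ge1$, let
$$h_r(x)=\sum_i\Big(x_i^4+20\,\Psi_i[s^2(1-\chi_{2r})](x_i)\Big).$$
By (8) and the bound $p_i(t)\le Cp_i(s)$ preceding (5), on the cube $|x|_\infty\le r$ we have
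$$|x|_\infty^4\le h_r(x)\le Cr^3|x|,\qquad\mathcal Gh_r\le CH(r)-8|x|^2.$$

(i) Apply Itô's formula to $h_{\varepsilon r}$. The probability that $|X|_\infty$ reaches $\varepsilon r$ by time $Tr^2$ is at most
$$C\,\frac{(\varepsilon r)^3|x|+H(\varepsilon r)Tr^2}{(\varepsilon r)^4},$$
which tends to zero.

(ii) Let $V=(z-z_0)^2+h_r(x)$. In the given domain $|z-z_0|\le|z|$, so $\mathcal GV\le CH(r)+2\ell(2\Lambda r^2)$. On the boundary $V\ge a^2r^4/4$, whereas $V(x_0,z_0)\le C\eta r^4$. Choose $\eta$ small and apply Itô's formula. ∎

### 5.2. The effect of one long excursion

Write $\xi=X^1$, $p=p_1$ and $S=S_1$. Let $T_u$ be the time at which $\xi$ first hits $u$.

**Lemma 9.** *Fix $y$ with $x_1>0$. There are $a,\varepsilon\in(0,1]$, $\Lambda\ge1$ and $c>0$ with the following property. For every $\eta>0$ and all sufficiently large $r$ satisfying*
$$p(r)\le128\,p(4r),\qquad\ell(\Lambda r^2)\le\varepsilon r^2, \tag{10}$$
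*we have*
$$\mathbb P_y\big(|X_{T_0}|\le\eta r,\ \ ar^2\le|Z_{T_0}|\le\Lambda r^2\big)\ge c\,\frac{p(r)}r.$$

*Proof.* Let $\zeta=T_{2r}$ and $\mathbb Q=\mathbb P_y(\,\cdot\mid\zeta<T_0)$. By (5) and (10),
$$\mathbb P_y(\zeta<T_0)=S(x_1)/S(2r)\ge c\,p(r)/r.$$
So it suffices to bound the $\mathbb Q$-probability of the event from below by a positive constant. Tightness and convergence in probability will refer to $\mathbb Q$ as $r\to\infty$. Steps 1–3 use only the first inequality in (10) and the bound $\ell(r^2)\le r^2$. The constants $\Lambda$ and $\varepsilon$ are chosen in Step 4.

*Step 1: the size of the excursion.* The Green function of $\xi$ on $(0,u)$, started at $v$, is
$$\frac{S(v\wedge t)\,(S(u)-S(v\vee t))}{S(u)}\,p(t)\le S(v\wedge t)\,p(t).$$
The density process of $\mathbb Q$ is $S(\xi_{t\wedge\zeta\wedge T_0})/S(x_1)$. Hence, for $g\ge0$,
$$\mathbb E^{\mathbb Q}\int_0^\zeta g(\xi_t)\,dt\le\int_0^{2r}g(t)S(t)p(t)\,dt.$$
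In particular,
$$\mathbb E^{\mathbb Q}\zeta\le Cr^2,\qquad\mathbb E^{\mathbb Q}\int_0^\zeta\frac{S'}S(\xi_t)\,dt\le2r. \tag{11}$$
After $\zeta$, the process has its original dynamics. Started at $2r$, the coordinate $\xi$ reaches $\lambda r$, $\lambda>2$, before $0$ with probability $S(2r)/S(\lambda r)\le C/\lambda$. Its mean exit time from $(0,\lambda r)$ is at most $C\lambda^2r^2$. Thus $T_0/r^2$ and $r^{-1}\max_{t\le T_0}\xi_t$ are tight.

The process $X'=(X^2,\dots,X^d)$ is independent of $\xi$, so conditioning does not change its law. By Lemma 8(i),
$$r^{-1}\sup_{t\le T_0}|X_t'|\to0\quad\text{in probability}. \tag{12}$$

Let $N_t=-2\sqrt2\int_0^t\xi\,dW^2$. The integrands in $M-N$ involve only $X'$. By Girsanov's theorem, under $\mathbb Q$ the process $W$ is a Brownian motion plus the drift $\sqrt2\int_0^{t\wedge\zeta}(S'/S)(\xi_s)ds$ in its first coordinate. Up to time $T_0$, the martingale part of $M-N$ therefore has quadratic variation at most $8T_0\sup|X'|^2$. Its drift has total variation at most $4\sup|X'|\int_0^\zeta(S'/S)(\xi_t)dt$. By (11) and (12),
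$$r^{-2}\sup_{t\le T_0}|M_t-N_t|\to0\quad\text{in probability}. \tag{13}$$
Also $\langle N\rangle_{T_0}/r^4$ is tight. By (6) and (13),
$$r^{-2}\sup_{t\le T_0}|Z_t|\quad\text{is tight}. \tag{14}$$

*Step 2: $|Z|$ reaches order $r^2$.* Let $\zeta'$ be the first exit time of $\xi$ from $(r,4r)$ after $\zeta$. On this interval, $1/p(r)\le S'\le128/p(r)$. The maximal inequality for the stopped martingale $S(\xi)$ gives
$$\mathbb Q(\zeta'<\zeta+\delta r^2)\le2\cdot128^2\,\delta.$$
Fix $\delta>0$ so that this is at most $1/8$.

For $0<a\le1/3$, let $\sigma=\inf\{t\ge\zeta:|Z_t|\ge3ar^2\}$. Between $\zeta$ and $\sigma\wedge\zeta'$, and for large $r$, we have $\mathcal G(z^2)=8|x|^2+2zb_0\ge6r^2$. Hence
$$6r^2\,\mathbb E^{\mathbb Q}(\sigma\wedge\zeta'-\zeta)\le9a^2r^4.$$
Fix $a$ so small that $\mathbb Q(\sigma\wedge\zeta'\ge\zeta+\delta r^2)\le1/8$. Then $\mathbb Q(\sigma<\zeta')\ge3/4$. Since $\zeta'<T_0$, Step 1 provides $T\ge1$ such that
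$$\mathcal E=\Big\{\sigma<T_0\le Tr^2,\ \max_{t\le T_0}\xi_t\le Tr\Big\}$$
satisfies $\mathbb Q(\mathcal E)\ge1/2$.

*Step 3: the subsequent noise is small with positive probability.* Enlarge the filtration by revealing all of $W^1$ at time zero. Under $\mathbb Q$, the process $W^2$ remains a Brownian motion in this filtration. The path $\xi$ and the event $\mathcal E$ are known at time $\sigma$.

Conditionally on this information, $N_{\sigma+t}-N_\sigma$ is a Brownian motion run with the deterministic clock $8\int_\sigma^{\sigma+t}\xi_s^2ds$. On $\mathcal E$, this clock is at most $8T^3r^4$ up to time $T_0$. By scaling, there is $c_1>0$, depending only on $a$ and $T$, such that
$$\mathbb Q\Big(\mathcal E,\ \sup_{\sigma\le t\le T_0}|N_t-N_\sigma|\le\frac{ar^2}2\Big)\ge2c_1.$$

*Step 4: conclusion.* By (14), choose $\Lambda\ge1$ so that $\mathbb Q(\sup_{t\le T_0}|Z_t|>\Lambda r^2)\le c_1/2$ for large $r$. Put $\varepsilon=a^2/(2T)$. By (12) and (13), for large $r$ there is probability at least $c_1$ that $\mathcal E$ occurs and
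$$|X_{T_0}|\le\eta r,\qquad\sup_{t\le T_0}|Z_t|\le\Lambda r^2,\qquad\sup_{\sigma\le t\le T_0}|M_t-M_\sigma|\le ar^2.$$
While $ar^2\le|Z|\le\Lambda r^2$, condition (10) gives $|b_0(Z)|\le\varepsilon/a$. In time $Tr^2$, the drift therefore moves $Z$ by at most $ar^2/2$. Since $|Z_\sigma|\ge3ar^2$, on this event $|Z|$ cannot fall to $ar^2$ during $[\sigma,T_0]$. ∎

The same proof applies to every horizontal coordinate, in either direction.

### 5.3. Summation over scales

Assume $I(\ell)=\infty$. For those $k\ge1$ with $r_k=4^k\ge R$, put
$$\bar w_k=r_k^3\sum_i\big(p_i(r_k)+p_i(-r_k)\big),\qquad v_k=H(r_k)+\ell(r_k^2).$$
Monotonicity of $\ell$ and of the tails of $p_i$ gives
$$H(r_k)\le C+21\sum_{j\le k}\bar w_j,\qquad\sum_k\frac{\bar w_k}{\ell(r_k^2)}=\infty. \tag{15}$$

We claim that $\sum\bar w_k/v_k=\infty$. This follows at once from (15) if $v_k$ is bounded. If $v_k\uparrow\infty$ and the series converged, Kronecker's lemma and (15) would give $H(r_k)=o(v_k)$. Then $v_k\sim\ell(r_k^2)$, contradicting the divergence in (15).

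Thus the series diverges for some coordinate and direction. We may suppose that $\sum w_k/v_k=\infty$, where $w_k=r_k^3p_1(r_k)$.

Fix $y$ with $x_1>0$, and take $a,\varepsilon,\Lambda$ from Lemma 9. Choose an integer $j$ with $16^j\ge2\Lambda$, and set $u_k=w_k/v_{k+j}$. Since $w_{k+1}\le64w_k$, we have $\sum u_k=\infty$ and $u_{k+1}\le64u_k$. The series still diverges when restricted to indices for which $r_k$ satisfies (10), for the following two reasons.

- If the first condition in (10) fails at $r_k$, then $u_{k+1}\le u_k/2$. Writing $\sum'$ for the sum over the other indices, we get $\frac12\sum_{k\le N}u_k\le C+64\sum'_{k\le N}u_k$. Hence $\sum'u_k=\infty$.
- If the second condition fails, then $u_k\le r_kp_1(r_k)/\varepsilon$. These bounds are summable, because $p_1$ is integrable and has monotone tails.

Let $K=\{x_1\le0,\ |z|\le1\}$, so that $\tau_K\ge T_0$. Combine Lemma 9, the strong Markov property at $T_0$, and Lemma 8(ii). For all large $k$ such that $r_k$ satisfies (10),
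$$\mathbb E_y\int_0^{\tau_K}1\{ar_k^2/2\le|Z_t|\le2\Lambda r_k^2\}\,dt\ \ge\ c\,\frac{p_1(r_k)}{r_k}\cdot\frac{r_k^4}{v_{k+j}}=c\,u_k.$$
The intervals $[ar_k^2/2,\,2\Lambda r_k^2]$ have bounded overlap. Summing over $k$ gives $\mathbb E_y\tau_K=\infty$ for every $y$ with $x_1>0$. By Lemma 6(ii), there is no invariant measure. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Choose $\kappa>3$ with $s\,b_i(s)\le-\kappa$ for $|s|\ge R$ and $1\le i\le d$. Then $p_i(\lambda s)\le\lambda^{-\kappa}p_i(s)$ for $|s|\ge R$ and $\lambda\ge1$. In particular, (P) holds and $D<\infty$. If $\ell(\infty)\ne D$, the result follows from Theorem 1 with a constant profile. So assume $\ell\downarrow D$.

Write $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. Fix $0<\delta<\min(1,\kappa-3)$ and put
$$\varepsilon=\delta/4,\qquad\theta_i(s)=\langle s\rangle^{2+\delta},\qquad\theta(x)=\sum_i\theta_i(x_i),\qquad\rho=\langle z\rangle+\langle x\rangle^2.$$
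The decay of $p_i$ gives $\theta_i\in L^1(\mu_i)$, $|\phi_i'|\le C\langle s\rangle^3$ and $\phi_i\le C\langle s\rangle^4$. It also shows that the function $U$ of Lemma 7 satisfies
$$U\le C(z^2+\langle x\rangle^{4+\delta})\le C\rho^3.$$
Since $|b_i|p_i=|p_i'|$, integration by parts gives $|s|^{3+\delta}|b_i|\in L^1(\mu_i)$.

### An averaging estimate

Call $F\in C^4(\mathbb R)$ *admissible* if it is even, convex and nonnegative, and $|F^{(k)}|\le C\langle z\rangle^{2-k+\varepsilon}$ for $k=2,3,4$. Put
$$\omega_i=1-\chi(x_i^2/\langle z\rangle),\qquad g_i=F''(z)\,\phi_i(x_i)\,\omega_i,\qquad\hat F=F+\sum_ig_i\ge F.$$
We claim that
$$\mathcal G\hat F=DF''+b_0F'+\sum_iB_i+O(\rho^{-\varepsilon}\theta),\qquad 
0\le B_i\le C|x_i|^{3+\delta}|b_i(x_i)|\,1_{\{\langle z\rangle\le2x_i^2\}}. \tag{16}$$
Here $B_i=F''\phi_i\,b_i\,\partial_i\omega_i\,1_{\{|x_i|\ge R\}}$, which has the stated sign and size. To prove (16), use $A_i\phi_i=\mu_i(4s^2)-4x_i^2$. The remaining terms are of two kinds.

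- The terms $(1-\omega_i)F''(4x_i^2-\mu_i(4s^2))$ and $F''\big(2\phi_i'\partial_i\omega_i+\phi_i\partial_i^2\omega_i+\phi_ib_i\partial_i\omega_i1_{\{|x_i|<R\}}\big)$. These are $O(\langle z\rangle^\varepsilon\langle x_i\rangle^2)$ and vanish unless $\langle z\rangle\le2x_i^2$.
- The terms $2(Jx)_i\partial_i\partial_zg_i=O(|x|\langle x_i\rangle^3\langle z\rangle^{\varepsilon-1})$ and $4|x|^2\partial_z^2g_i+b_0\partial_zg_i=O(\langle x\rangle^2\langle x_i\rangle^4\langle z\rangle^{\varepsilon-2})$. These vanish unless $x_i^2\le\langle z\rangle$.

Each is bounded in absolute value by
$$C\langle z\rangle^\varepsilon\langle x\rangle^2\min\{1,\langle x\rangle^2/\langle z\rangle\}\le C\rho^\varepsilon\langle x\rangle^2(\langle x\rangle^2/\rho)^{\delta/2}\le C\rho^{-\varepsilon}\theta.$$
This proves (16).

Let $\psi_L$ be the tail corrector of a sufficiently large multiple of $\theta_i+|s|^{3+\delta}|b_i|$. If $DF''+b_0F'\le\lambda$ for large $|z|$, then
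$$\limsup_{|y|\to\infty}\mathcal G(\hat F+\psi_L)\le\lambda+\varepsilon_L. \tag{17}$$
Indeed, by (9) and (16), $\mathcal G(\hat F+\psi_L)\to-\infty$ as $|x|\to\infty$, uniformly in $z$. For bounded $x$, both error terms in (16) tend to zero as $|z|\to\infty$.

### Three admissible functions

For large $z$, let $\ell_-(z)$ be the average of $\ell(vz)$ against a smooth probability density supported in $v\in[1,2]$. Put $\ell_+(z)=\ell_-(z/2)$. Then
$$\ell(2z)\le\ell_-(z)\le\ell(z)\le\ell_+(z)\le\ell(z/2),\qquad\ell_\pm^{(k)}=O(z^{-k}).$$
For a large fixed $z_0$, put
$$\pi_\pm(z)=\exp\Big(-\int_{z_0}^z\frac{\ell_\pm(t)}{Dt}\,dt\Big).$$
These functions are regularly varying with index $-1$. Both are comparable to the integrand in (2), because $\int^\infty(\ell(t/2)-\ell(2t))\,dt/t<\infty$.

For large $z$, define
$$F_1'=\frac1{\pi_+},\qquad F_2'=\frac1{\pi_-}\int_{z_0}^z\pi_-,\qquad F_3'=\frac1{\pi_-}\int_z^\infty\pi_-,$$
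the last only when (2) holds. Then
$$DF_1''=\frac{\ell_+F_1'}z,\qquad DF_2''=\frac{\ell_-F_2'}z+D,\qquad DF_3''=\frac{\ell_-F_3'}z-D.$$
By Karamata's theorem, each $F_j'/z$ is slowly varying, and $F_3'/z\to\infty$. Hence $F_j''>0$ for large $z$. Differentiating the three equations gives the required derivative bounds, so each $F_j$ extends to an admissible function. For large $|z|$,
$$DF_1''+b_0F_1'\ge0,\qquad DF_2''+b_0F_2'\le D,\qquad DF_3''+b_0F_3'\le-D.$$

### Conclusion

If (2) holds, apply (17) to $F_3$ with $\varepsilon_L<D$. Lemma 6(i) gives an invariant measure.

Suppose that (2) fails. Apply Lemma 7 with $\gamma=1-\varepsilon/4$, and let $f=\hat F_1-U^\gamma$. Since $F_1$ is regularly varying with index $2$, we have $f(0,z)\to\infty$. By (16), Lemma 7 and $U\le C\rho^3$, outside a compact set,
$$\mathcal Gf\ge(DF_1''+b_0F_1')-2\gamma U^{\gamma-1}(D+zb_0)+\big(c\rho^{-3\varepsilon/4}-C\rho^{-\varepsilon}\big)\theta.$$
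For large $|z|$, all three terms are nonnegative. For bounded $z$, the first two are bounded and the third tends to infinity with $|x|$. So $\mathcal Gf\ge0$ outside a closed ball $K$.

Finally,
$$f^+\le\hat F_1\le F_1+C\langle z\rangle^2F_1''\le C(1+F_1),$$
and $F_1=o(F_2)$ because (2) fails. By (17), $\mathcal G(\hat F_2+\psi_L)$ is bounded above. Hence $\mathbb E_y\tau_K<\infty$ implies $\sup_k\mathbb E_yF_2(Z_{\sigma_k})<\infty$. The variables $f^+(Y_{\sigma_k})$ are therefore uniformly integrable, which gives (4). By Lemma 6(iii), there is no invariant measure. ∎

## References

[BG] M. Bardi, A. Goffi, *Liouville results for fully nonlinear equations modeled on Hörmander vector fields: II. Carnot groups and Grushin geometries*, Adv. Differential Equations 28 (2023), 637–684.

[Bo] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969), 277–304.

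[DKW] D. Denisov, D. Korshunov, V. Wachtel, *At the edge of criticality: Markov chains with asymptotically zero drift*, arXiv:1612.01592.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[Fo] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975), 161–207.

[FS] G. B. Folland, E. M. Stein, *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group*, Comm. Pure Appl. Math. 27 (1974), 429–522.

[FT] N. Fournier, C. Tardif, *One dimensional critical kinetic Fokker–Planck equations, Bessel and stable processes*, arXiv:1805.09728.

[GMPW] N. Georgiou, M. V. Menshikov, D. Petritis, A. R. Wade, *Markov chains with heavy-tailed increments and asymptotically zero drift*, arXiv:1806.07166.

[GW] N. Georgiou, A. R. Wade, *Non-homogeneous random walks on a semi-infinite strip*, arXiv:1402.2558.

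[Kh] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed., Springer, 2012.

[MMT] P. Mannucci, C. Marchi, N. Tchou, *The ergodic problem for some subelliptic operators with unbounded coefficients*, NoDEA 23 (2016); arXiv:1510.08602.

[PV] E. Pardoux, A. Yu. Veretennikov, *On the Poisson equation and diffusion approximation. I*, Ann. Probab. 29 (2001), 1061–1085.

[SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[Wa] F.-Y. Wang, *Estimates for invariant probability measures of degenerate SPDEs with singular and path-dependent drifts*, arXiv:1701.01248.
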